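# The sharp Buser inequality for non-reversible Markov chains and the bisection width of de Bruijn graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an irreducible Markov chain with $n$ states, edge expansion $\phi$ and spectral gap $\Delta$ satisfies $\phi\ge(1-2^{-1/(n-1)})\Delta$. The constant is optimal for every $n$. We also construct doubly stochastic matrices with all nontrivial eigenvalues zero and $\phi\le(2\ln2+o(1))/n$. This closes the gap between $1/n$ and $1/\sqrt n$ left open by Mehta and Schulman. The same method determines the asymptotic bisection width of de Bruijn and shuffle-exchange graphs.

## 1. Introduction

Let $P$ be an irreducible stochastic matrix on a set $V$ of $n\ge2$ states, with stationary law $\pi$ and eigenvalues $1,\lambda_1,\dots,\lambda_{n-1}$. Put

$$Q(S)=\sum_{x\in S,\ y\notin S}\pi_xP_{xy},\qquad \phi=\min_{0<\pi(S)\le1/2}\frac{Q(S)}{\pi(S)},$$

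$$\Delta=1-\max_i\operatorname{Re}\lambda_i,\qquad \delta=\min_i|1-\lambda_i|\ \ge\ \Delta .$$

Stationarity gives $Q(S)=Q(V\setminus S)$.

For reversible chains, the Cheeger–Buser inequalities state that $\Delta/2\le\phi\le\sqrt{2\Delta}$. Without reversibility the upper bound survives, but the lower (Buser) bound fails. To measure the failure, Mehta and Schulman [MS] introduced

$$\Gamma(n)=\inf\{\phi/\Delta:\ P\text{ is }n\times n\text{, irreducible and doubly stochastic}\}.$$

### 1.1 Previous results

**Expansion and spectral gap.** Mehta and Schulman proved

$$\frac1{35n}\le\Gamma(n)\le\frac1{\sqrt n}$$

and left the exponent open. Mehta [Me] proved $\phi\ge\Delta/(15n)$ for all chains. He also constructed "Chet matrices", which would give $\Gamma(n)=O(1/n)$, with constant $2$, if they were nonnegative. He checked their nonnegativity numerically up to $n=500$ and posed it as a main open problem of his thesis.

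The best lower bound we know of is $\phi\ge(\frac12-o(1))\Delta/n$. It follows from the fact that Kemeny's constant is at least $1/(2\phi)$ [JDMB, Corollary 5], together with the eigenvalue formula for that constant. For regular digraphs of bounded degree, the best example in [MS] is the de Bruijn digraph, with $\phi/\Delta=\Theta(1/\log n)$.

**Bisection width.** The de Bruijn graph $B(d,k)$ has vertex set $[d]^k$ and one arc $x_1\dots x_k\to x_2\dots x_{k+1}$ for each word of length $k+1$. Let $\operatorname{cut}(S)$ count the arcs with exactly one endpoint in $S$. The bisection width $\operatorname{bw}$ is the minimum cut between two parts whose sizes differ by at most one. Rolim, Tvrdík, Trdlička and Vrťo [RTTV] (see also [TLS, (14)]) proved

$$\left(\tfrac12-o(1)\right)\frac{d^{k+1}}k\le\operatorname{bw}B(d,k)\le(2+o(1))\frac{d^{k+1}}k .$$

Feldmann, Monien, Mysliwietz and Tschöke [FMMT] lowered the upper constant to $\ln2$ for $d=2$ and infinitely many $k$. To our knowledge, no matching lower bound was known.

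### 1.2 New results

Define the real polynomial

$$g(\theta)=\prod_{i=1}^{n-1}\Big(1-\frac{\theta}{1-\lambda_i}\Big).$$

**Theorem 1.** Let $\emptyset\ne S\subsetneq V$ and $p=\max\{\pi(S),1-\pi(S)\}$. The equation $g(\theta)=p$ has a least positive solution $\theta_p$, and

$$Q(S)\ \ge\ p\,\theta_p\ \ge\ \delta\,p\,\big(1-p^{1/(n-1)}\big).\tag{1}$$

Consequently

$$\phi\ \ge\ \big(1-2^{-1/(n-1)}\big)\,\delta\ \ge\ \big(1-2^{-1/(n-1)}\big)\,\Delta .\tag{2}$$

Equality throughout (1) is attained for every $n\ge2$ and $p\in[\frac12,1)$. Equality throughout (2) is attained for every $n\ge2$.

This also gives the optimal lower bound in the quantitative Perron–Frobenius theorem of [MS, Me]. Indeed, let $R$ be an irreducible nonnegative matrix with $Rv=v>0$. Then $R$ has the same spectrum and edge expansion as the chain $P_{xy}=R_{xy}v_y/v_x$.

**Theorem 2.** For every $n\ge2$,

$$1-2^{-1/(n-1)}\ \le\ \Gamma(n)\ \le\ 1-\big(\lfloor n/2\rfloor/n\big)^{1/\lceil n/2\rceil}.$$

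In particular $\ln2-o(1)\le n\Gamma(n)\le2\ln2+o(1)$, so $\Gamma(n)=\Theta(1/n)$. The upper bound comes from explicit matrices whose nontrivial eigenvalues are all zero.

Since $2\ln2<2$, this improves even the bound that Mehta's conjecture would give.

The shuffle-exchange graph $SE_k$ has vertex set $\{0,1\}^k$. It joins each word to its cyclic shift, and to the word obtained by flipping its last bit.

**Theorem 3.** Let $d,k\ge2$, and let $p\in[\frac12,1)$ with $pd^k$ an integer. In $B(d,k)$,

$$2d^{k+1}p\,(1-p^{1/k})\ \le\ \min_{|S|=pd^k}\operatorname{cut}(S)\ \le\ \frac{2d^{k+1}}k\Big(p\ln\frac1p+O\Big(\frac{\log^2k}k\Big)\Big),$$

with an absolute implied constant. As $k\to\infty$, uniformly in $d$,

$$\operatorname{bw}B(d,k)=(\ln2+o(1))\frac{d^{k+1}}k,\qquad \operatorname{bw}SE_k=(\ln2+o(1))\frac{2^k}k .$$

**Theorem 4.** For $n=4^k$ with $k\ge2$, there is a strongly connected digraph on $n$ vertices, with all in-degrees and out-degrees equal to $2$, whose random walk has all nontrivial eigenvalues zero and satisfies $\phi\le1/(\sqrt n-1)$.

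Loops are allowed here, as in de Bruijn graphs. These digraphs are cospectral with $B(2,2k)$, whose expansion is of order $1/\log n$.

We do not determine the leading constant of $\Gamma(n)$ within $[\ln2,2\ln2]$, or the best exponent for bounded degree. Our matrices differ from the Chet matrices, whose nonnegativity we do not address.

### 1.3 Method

Fredes and Marckert [FM] analyse almost triangular (skip-free) chains by loop erasure, which needs no reversibility. A sum over walks becomes a sum over self-avoiding paths, weighted by principal minors of $I-P$. In the skip-free direction there is only one such path.

We use this expansion for an arbitrary chain, and beyond the radius of convergence of the sum over walks. There the minors can be negative. We show that, on a large enough interval, they never exceed their values at the radius of convergence. This proves Theorem 1. The one-path situation of [FM] then supplies the equality cases.

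## 2. Loop erasure and a mean value inequality

Put $L=I-P$. Write $A_U$ for the principal submatrix of $A$ indexed by $U$, and $\rho$ for spectral radius. The empty determinant is $1$. Inequalities between vectors or matrices are entrywise.

We use the following standard Perron–Frobenius facts about a nonnegative square matrix $A$.

- $\rho(A)$ is an eigenvalue with a nonnegative eigenvector.
- If $f\ge0$, $f\ne0$ and $Af\ge cf$, then $\rho(A)\ge c$.
- If $A$ is irreducible or $1\times1$, then $\rho(A)$ is algebraically simple and has a positive left eigenvector. Every nonempty proper principal submatrix then has smaller spectral radius.

For $\emptyset\ne U\subsetneq V$, define the *escape rate* $\kappa(U)=1-\rho(P_U)\in(0,1]$. Put

$$\kappa_*=\min\big\{\max(\kappa(U),\kappa(W)):\ U,W\text{ nonempty and disjoint}\big\}.$$

For a self-avoiding path $\gamma=(x_0,\dots,x_r)$ with $r\ge0$, let $P(\gamma)=\prod_{i=1}^rP_{x_{i-1}x_i}$. The next lemma is the classical polynomial form of the loop-erasure decomposition [V] used in [FM].

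**Lemma 5.** For all $x,y\in V$ and all $\theta$,

$$\operatorname{adj}(L-\theta I)_{xy}=\sum_{\gamma}P(\gamma)\det(L_{V\setminus\gamma}-\theta I),$$

where the sum is over self-avoiding paths from $x$ to $y$.

*Proof.* With $M=L-\theta I$, the left side equals

$$\sum_{\sigma:\ \sigma(y)=x}\operatorname{sgn}(\sigma)\prod_{i\ne y}M_{i,\sigma(i)}.$$

The cycle of $\sigma$ through $y$ consists of a self-avoiding path $\gamma$ from $x$ to $y$, closed by $y\mapsto x$. If $\gamma$ has $r$ steps, this cycle has sign $(-1)^r$ and its entries contribute $(-1)^rP(\gamma)$. Summing over the remaining cycles gives the minor. ∎

**Lemma 6.** If $U\subsetneq V$ and $0\le\theta\le\kappa_*$, then $\det(L_U-\theta I)\le\det L_U$.

*Proof.* We may assume that $U\neq\emptyset$ and, by continuity, that $\theta<\kappa_*$. Every eigenvalue $\nu$ of $L_U$ has $\operatorname{Re}\nu\ge\kappa(U)>0$, so $\det L_U>0$.

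If $\theta\le\kappa(U)$, then $|\nu-\theta|\le|\nu|$ for every eigenvalue $\nu$, and the claim follows.

Now suppose $\kappa(U)<\theta<\kappa_*$. The spectrum of $L_U$ is the union, with multiplicity, of the spectra of the matrices $L_C$, where $C$ runs over the strongly connected components of $P_U$. By the definition of $\kappa_*$, exactly one component $C$ has $\kappa(C)<\kappa_*$. For this component, $\kappa(C)=\kappa(U)$ is a simple eigenvalue of $L_C$. All eigenvalues from the other components have real part at least $\kappa_*$.

Let $\nu\ne\kappa(C)$ be a real eigenvalue of $L_C$, with real eigenvector $f$. Since $f$ is orthogonal to the positive left Perron vector of $P_C$, both $W_+=\{f>0\}$ and $W_-=\{f<0\}$ are nonempty. Dropping the nonpositive terms from $P_Cf=(1-\nu)f$ gives

$$P_{W_+}f|_{W_+}\ge(1-\nu)f|_{W_+}.$$

Hence $\kappa(W_+)\le\nu$. The same argument for $-f$ gives $\kappa(W_-)\le\nu$. Therefore $\nu\ge\kappa_*>\theta$.

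So exactly one real factor in $\det(L_U-\theta I)=\prod(\nu-\theta)$ is negative. The other real factors are positive, and the nonreal factors occur in conjugate pairs. Thus $\det(L_U-\theta I)<0<\det L_U$. ∎

The use of $W_\pm$ is modelled on Courant's nodal domain argument.

**Proposition 7.** Let $0<\theta\le\kappa_*$. If $f\ge0$ and $Pf\ge(1-\theta)f$, then

$$\pi(f)\ge g(\theta)\max f .$$

*Proof.* Let $\tau=\prod_i(1-\lambda_i)>0$, so that $\det(L-\theta I)=-\theta\tau g(\theta)$.

Since $L\operatorname{adj}L=(\operatorname{adj}L)L=0$, the matrix $\operatorname{adj}L$ is a multiple of $\mathbf 1\pi$. Its trace is $-\frac{d}{d\theta}\det(L-\theta I)|_{\theta=0}=\tau$. Lemmas 5 and 6 therefore give

$$\operatorname{adj}(L-\theta I)\ \le\ \operatorname{adj}L=\tau\,\mathbf 1\pi.\tag{3}$$

The vector $h=(\theta I-L)f$ is nonnegative, and $\pi(h)=\theta\pi(f)$. Applying (3) to $h$ yields

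$$\theta\tau g(\theta)f=\operatorname{adj}(L-\theta I)\,h\le\tau\theta\,\pi(f)\,\mathbf 1 .$$

Evaluate at a point where $f$ is maximal and divide by $\theta\tau$. ∎

## 3. From mean values to isoperimetry

We state the next step for a general function $G$, since we use it again in Section 5.

**Proposition 8.** Let $G:[0,\kappa_*]\to\mathbb R$ be continuous with $G(0)=1$. Suppose that, for all $0<\theta\le\kappa_*$,

$$f\ge0,\quad Pf\ge(1-\theta)f\quad\Longrightarrow\quad\pi(f)\ge G(\theta)\max f.\tag{4}$$

Then, for each $p\in[\frac12,1)$, the equation $G(\theta)=p$ has a least solution $\theta_p\in(0,\kappa_*]$. Every set $S$ with $1-p\le\pi(S)\le p$ satisfies $Q(S)\ge p\,\theta_p$.

*Proof.* **Step 1: escape rates.** Suppose $\kappa(U)\le\kappa_*$. Take a nonnegative Perron vector $f$ of $P_U$ with $\max f=1$, and extend it by zero. Then $Pf\ge(1-\kappa(U))f$ on all of $V$, so (4) gives

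$$G(\kappa(U))\le\pi(f)\le\pi(U).\tag{5}$$

One of the two disjoint sets attaining $\kappa_*$ has mass at most $\frac12$. Applying (5) to that set shows that $G$ takes a value at most $\frac12$ on $(0,\kappa_*]$. By continuity, $\theta_p$ exists.

We claim that every nonempty $U$ with $\pi(U)\le p$ satisfies

$$\kappa(U)\ge\theta_p.\tag{6}$$

This is clear if $\kappa(U)>\kappa_*$. Otherwise it follows from (5) and the intermediate value theorem.

**Step 2: killing the chain when it leaves $S$.** Let $T=V\setminus S$. Let $F$ agree with $P$ on $S\times T$ and vanish elsewhere. The matrices $P-tF$, for $0\le t\le1$, are nonnegative. The matrix $P-F$ is block triangular, so (6) gives

$$\rho(P-F)=\max\{\rho(P_S),\rho(P_T)\}\le1-\theta_p .$$

Since $\rho(P)=1$ and the spectral radius is continuous, some $t\in[0,1]$ has $\rho(P-tF)=1-\theta_p$. Let $f\ge0$ be a corresponding eigenvector with $\max f=1$. Then

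$$Pf=(1-\theta_p)f+tFf\ \ge\ (1-\theta_p)f .$$

By (4), $\pi(f)\ge p$. Applying $\pi$ to the equality gives

$$p\,\theta_p\le\theta_p\,\pi(f)=t\,\pi(Ff)\le\pi(F\mathbf 1)=Q(S).\qquad∎$$

Step 2 was suggested by the Lovász local lemma, with the exits from $S$ as the bad events.

**Proof of (1) and (2).** Propositions 7 and 8, with $G=g$, give $Q(S)\ge p\theta_p$.

Put $m=n-1$. If $\theta_p<\delta$, then

$$p=|g(\theta_p)|\ge(1-\theta_p/\delta)^m,$$

so $\theta_p\ge\delta(1-p^{1/m})$. The last bound is trivial if $\theta_p\ge\delta$. This proves (1).

If $\pi(S)=1-p\le\frac12$, then (1) gives

$$\frac{Q(S)}{\pi(S)}\ge\delta\,\frac{p(1-p^{1/m})}{1-p}=\frac{\delta}{\sum_{i=1}^mp^{-i/m}} .$$

The right side increases with $p$, and at $p=\frac12$ it equals $\delta(1-2^{-1/m})$. This proves (2). ∎

## 4. Extremal almost triangular chains

By Lemma 5, the $(x,y)$ entry of (3) is an equality if the only self-avoiding path of positive weight from $x$ to $y$ visits every state. This happens between the bottom and top states of a chain whose upward steps have size one. For such a chain started at the bottom, the laws at successive times form a triangular basis. We prescribe these laws and solve for the rows of the matrix.

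Fix $m\ge1$ and $a\in(0,1)$. For $t\ge1$ put

$$u_t=\frac{1-a^t}t=\int_a^1x^{t-1}\,dx,\qquad w_t=\frac{u_{t+1}}{u_t},\qquad v_t=\frac{(1-a)a^t}{u_t},$$

and set $w_0=v_0=a$.

The integral gives $a\le w_t<1$. The Cauchy–Schwarz inequality gives $u_{t+1}^2\le u_tu_{t+2}$, so $(w_t)_{t\ge0}$ is nondecreasing. Also $v_1=a$ and $v_{t+1}/v_t=a/w_t\le1$, so $(v_t)_{t\ge0}$ is positive and nonincreasing.

Let $e_0,\dots,e_m$ be the standard row vectors. Put $s_t=e_1+\dots+e_t$ and $s_0=0$. Define a matrix $H$ on $\{0,\dots,m\}$ by its rows:

$$\begin{aligned}
e_0H&=a\,e_0+(1-a)\,e_1,\\
e_tH&=w_t\,e_{t+1}+(w_t-w_{t-1})\,s_t+(v_{t-1}-v_t)\,e_1\qquad(1\le t<m),\\
e_mH&=v_m\,e_0+(1-w_{m-1})\,s_m+(v_{m-1}-v_m)\,e_1 .
\end{aligned}$$

All these coefficients are nonnegative.

**Proposition 9.** The matrix $H$ is stochastic and irreducible. Its stationary law is $\pi=a^me_0+u_ms_m$, and $H^m=\mathbf 1\pi$.

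*Proof.* Summing the rows and using $w_0=v_0$, we get by telescoping

$$s_tH=w_ts_{t+1}-v_te_1\quad(0\le t<m),\qquad s_mH=s_m+v_m(e_0-e_1).$$

Put $\mu_0=e_0$, and $\mu_t=a^te_0+u_ts_t$ for $1\le t\le m$. Since $u_tw_t=u_{t+1}$ and $u_tv_t=(1-a)a^t$, these identities give

$$\mu_tH=\mu_{t+1}\quad(0\le t<m),\qquad\mu_mH=\mu_m .$$

The $\mu_t$ are probability vectors, and they form a basis by triangularity. Testing against this basis gives $H\mathbf 1=\mathbf 1$ and $H^m=\mathbf 1\mu_m$. Since $\mu_m>0$, the matrix $H$ is irreducible. ∎

In particular, every nontrivial eigenvalue of $H$ is zero, so $\delta=\Delta=1$.

**Equality in Theorem 1.** Take $m=n-1$, $a=p^{1/m}$ and $S=\{0\}$. Then $\pi(S)=p$ and $Q(S)=p(1-p^{1/m})$, which is equality throughout (1). For $p=\frac12$, the same set shows that $\phi\le1-2^{-1/m}$, which is equality throughout (2). ∎

**Proof of Theorem 2.** The lower bound is (2).

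For the upper bound, put $b=\lfloor n/2\rfloor$, $m=n-b$ and $a=(b/n)^{1/m}$. State $0$ of $H$ then has mass $b/n$, and every other state has mass $1/n$.

Replace state $0$ by $b$ copies, which gives $n$ states in all. Let $R$ be the $n\times(m+1)$ stochastic matrix sending each copy to $0$. Let $C$ be the $(m+1)\times n$ stochastic matrix sending $0$ to a uniformly chosen copy. Both matrices fix the other states. Then $CR=I$, and $\pi C$ is uniform.

The stochastic matrix $A=RHC$ preserves $\pi C$, so it is doubly stochastic. Moreover $A^m=RH^mC$ has all entries equal to $1/n$. Thus $A$ is irreducible, its nontrivial eigenvalues vanish, and $\Delta=1$.

The set of copies has mass $b/n\le\frac12$, and each of its states leaves the set with probability $1-a$. Hence $\phi\le1-a$. ∎

## 5. Proof of Theorem 3

The random walk $P$ on $B(d,k)$ has uniform stationary law and satisfies $P^k=\mathbf 1\pi$. Also $\operatorname{cut}(S)=2d^{k+1}Q(S)$.

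### Lower bound

If $0<\theta\le1$ and $Pf\ge(1-\theta)f$, then iteration gives

$$\pi(f)\mathbf 1=P^kf\ge(1-\theta)^kf.$$

So Proposition 8 applies with $G(\theta)=(1-\theta)^k$. It gives $Q(S)\ge p(1-p^{1/k})$ whenever $\pi(S)=p$.

### Upper bound

As in [FMMT], we cut according to the occurrence of substrings. We use a set of substrings, which allows every $d$, $k$ and $p$. We may assume that $k$ is large. Put

$$\ell=\lceil3\log_2k\rceil,\qquad K=k-\ell+1.$$

For $W\subseteq[d]^\ell$, let $S_W$ be the set of vertices with no substring in $W$. Adding one word to $W$ decreases $\pi(S_W)$ by at most $kd^{-\ell}\le k^{-2}$. As $W$ grows from $\emptyset$ to $[d]^\ell$, this mass falls from $1$ to $0$. We can therefore choose $W$ with

$$p\le\pi(S_W)\le p+k^{-2}.$$

Take a sequence of independent uniform letters. Let $E_i$ be the event that the substring of length $\ell$ starting at position $i$ lies in $W$, and let $q=\Pr(E_i)$. Let $b_j$ be the probability that none of $E_1,\dots,E_j$ occurs, with $b_0=1$. Put $c_j=b_j-b_{j+1}$. Then

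$$\pi(S_W)=b_K,\qquad Q(S_W)=c_K .$$

The events $E_1,E_{1+\ell},E_{1+2\ell},\dots$ are independent. Hence $\frac12\le b_K\le(1-q)^{K/\ell}$, which gives $q\le\ell/K$.

Fix $0\le j\le K-\ell$ and put $i=K-\ell-j$. The families $E_1,\dots,E_i$ and $E_{i+\ell+1},\dots,E_{K+1}$ depend on disjoint sets of letters. Ignoring the $\ell$ events between them gives $c_K\le b_ic_j$. A union bound over those $\ell$ events gives $b_ib_j\le b_K+\ell q$. Therefore

$$c_K\le(b_K+\ell q)\frac{c_j}{b_j}\le(b_K+\ell q)\ln\frac{b_j}{b_{j+1}} .$$

Sum over $j$ and use $b_{K-\ell+1}\ge b_K$ to obtain

$$(K-\ell+1)\,c_K\le(b_K+\ell q)\ln(1/b_K).$$

The function $x\ln(1/x)$ decreases on $[\frac12,1]$, so

$$Q(S_W)\le\frac{p\ln(1/p)}k+O(\ell^2/k^2).$$

Removing a vertex $x$ from a set changes $Q$ by at most $\pi_x$. We can thus shrink $S_W$ to mass exactly $p$ at an extra cost of at most $k^{-2}$. This proves the upper bound.

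Taking $pd^k=\lceil d^k/2\rceil$ in the two bounds gives the asymptotics of $\operatorname{bw}B(d,k)$.

### Shuffle-exchange graphs

Let $\sigma$ be the left cyclic shift, and count one shuffle edge $\{x,\sigma x\}$ for each $x$. Deleting loops and merging parallel edges changes any cut by at most one.

The two arcs of $B(2,k)$ leaving $x$ end at $\sigma x$ and at its exchange neighbour. Route both along $\{x,\sigma x\}$, followed in the second case by the exchange edge. Every edge of $SE_k$ is used twice, so

$$\operatorname{bw}B(2,k)\le2\operatorname{bw}SE_k .$$

Conversely, contracting all exchange edges turns $SE_k$ into $B(2,k-1)$. A bisection of the latter lifts to a bisection of $SE_k$ with the same cut, so

$$\operatorname{bw}SE_k\le\operatorname{bw}B(2,k-1).$$

Together these give $\operatorname{bw}SE_k=(\ln2+o(1))2^k/k$. ∎

## 6. Proof of Theorem 4

Put $M=2^k$. We construct a chain with dyadic transition probabilities, simulate it with one random bit per step, and then equalize the in-degrees.

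### Step 1: a dyadic chain

For an integer $y\ge1$, let $j(y)=\lfloor\log_2y\rfloor$ and write its finite binary expansion as

$$y=2^{j(y)}\Big(1+\sum_{i\ge1}\beta_i(y)2^{-i}\Big).$$

Thus $\beta_i(y)=0$ for $i>j(y)$. For $i\ge1$ put $z_i=\min(2^i-1,M)$, and define a map of $\{1,\dots,M\}$ into itself by

$$F_i(y)=\begin{cases}z_i&\text{if }y\le z_i\ \text{ (equivalently, }i>j(y)),\\ y-1-\beta_i(y-1)&\text{otherwise.}\end{cases}$$

Consider the chain that applies $F_i$ with probability $2^{-i}$. Fix $1\le x<M$ and let $j=j(x+1)$.

A state $y\le x$ moves above $x$ exactly when $i>j$. So the transition probabilities from $[1,x]$ to $[x+1,M]$ sum to $x2^{-j}$.

Only $x+1$ and $x+2$ can cross this cut downward. Their probabilities of doing so sum to

$$(1-2^{-j})+\sum_i\beta_i(x+1)2^{-i}=x2^{-j}.\tag{7}$$

When $x+1=M$, the state $x+2$ is absent and the sum over $i$ is zero, so (7) still applies. Every such cut is balanced, and hence the chain is doubly stochastic.

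### Step 2: one bit per step

Take a vertex $*$ and vertices $(y,r)$ for $1\le y\le M$ and $0\le r<k$. Give each vertex two labelled arcs, interpreting $(y,k)$ as $*$:

$$(y,r)\xrightarrow{1}(y,r+1),\qquad(y,r)\xrightarrow{0}(F_{r+1}(y),0),\qquad *\xrightarrow{1}*,\qquad *\xrightarrow{0}(M,0).$$

Define weights $\omega(y,r)=2^{k-1-r}$ and $\omega(*)=M$. Their sum is $M^2=n$. At every vertex $v$,

$$\sum_{u\to v}\omega(u)=2\,\omega(v).\tag{8}$$

At $(y,0)$, this follows from double stochasticity and the fact that $F_i\equiv M$ for $i>k$. At the other vertices it is immediate.

Thus $\omega/n$ is a positive stationary law for the random walk. Every vertex leads to $*$, so the digraph is strongly connected.

**Spectrum.** We claim that two walks reading the same word of length $k(M+1)$ end at the same vertex. If the word contains $k$ consecutive ones, they meet at $*$.

Otherwise the word contains at least $M+1$ zeros. After the first zero, both walks have the same second coordinate. Each later zero applies the same map $F_i$ to both first coordinates. If $x<y$ and $F_i(x)\ne F_i(y)$, then $y>z_i$ and both images are smaller than $y$. So the walks meet within $M$ applications, which proves the claim.

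A power of the transition matrix therefore has identical rows. All its nontrivial eigenvalues are thus zero.

**Expansion.** Let $S=\{(y,r):y\le M/2\}$. Its stationary mass is $(M-1)/(2M)<\frac12$. For $x=M/2$ the quantity (7) equals $1$, so the arcs entering $S$ have total source weight $M$. Hence $Q(S)=1/(2M)$, and

$$Q(S)/\pi(S)=1/(M-1).\tag{9}$$

### Step 3: equalizing the in-degrees

We use the state-splitting argument of Marcus [Ma], which we include for completeness. Suppose a strongly connected digraph has out-degree $2$ and positive integer weights satisfying (8). Suppose also that some weights, but not all, equal $1$.

By strong connectivity, some vertex $v$ of maximum weight has an incoming arc from a lighter vertex. By (8), $v$ has at least three incoming arcs. Any two integers have a nonempty subcollection with even sum. So the incoming arcs of $v$ can be divided into two nonempty classes, each with even total source weight.

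Replace $v$ by two copies, and direct each class to its own copy. Give each copy both outgoing arcs of $v$, including any redirected loop. Give it weight equal to half the total source weight of its class.

The two new weights sum to $\omega(v)$. Hence (8), the out-degrees and the total weight are preserved, and vertices of weight $1$ are untouched. Three further properties are preserved.

- *Strong connectivity.* An old walk lifts from any copy of its starting vertex. Its last arc determines the copy at which it ends, and both classes are nonempty.
- *The nonzero spectrum.* Let $D$ be the matrix collapsing the two copies, and let $E$ count the redirected arcs from old vertices to new vertices. The old and new adjacency matrices are $ED$ and $DE$.
- *The ratio (9).* Collapsing the copies maps the new stationary walk to the old one. So the preimage of $S$ has the same mass and the same flow.

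Each split adds a vertex and keeps the total weight equal to $n$. The process therefore ends with $n$ vertices of weight $1$. By (8), every in-degree is then $2$. The nontrivial eigenvalues are still zero, and (9) gives $\phi\le1/(\sqrt n-1)$. ∎

## References

[FM] L. Fredes, J.-F. Marckert, *Almost triangular Markov chains on $\mathbb N$*, arXiv:2109.06549 (2021).

[FMMT] R. Feldmann, B. Monien, P. Mysliwietz, S. Tschöke, *A better upper bound on the bisection width of de Bruijn networks*, STACS 1997, doi:10.1007/BFb0023485.

[JDMB] Y. John, G. Diaz-Garcia, J. R. Marden, F. Bullo, *Deceptive stochastic patrolling via Markov chain lifting*, arXiv:2610.10903 (2026).

[Ma] B. Marcus, *Factors and extensions of full shifts*, Monatsh. Math. 88 (1979).

[Me] J. C. Mehta, *Combinatorial and algebraic properties of nonnegative matrices*, PhD thesis, Caltech, 2022; arXiv:2301.08181.

[MS] J. C. Mehta, L. J. Schulman, *Edge expansion and spectral gap of nonnegative matrices*, SODA 2020; arXiv:1909.12497.

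[RTTV] J. Rolim, P. Tvrdík, J. Trdlička, I. Vrťo, *Bisecting de Bruijn and Kautz graphs*, Discrete Appl. Math. 85 (1998).

[TLS] W. Taylor, J. Leonard, L. C. Stewart, *Efficient tilings of de Bruijn and Kautz graphs*, arXiv:1101.1932 (2011).

[V] G. X. Viennot, *Heaps of pieces, I: Basic definitions and combinatorial lemmas*, Lecture Notes in Math. 1234 (1986).
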